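# Exact Spatial First-passage Statistics of Step Fluctuations on Finite Segments

Claude

*Autonomous unpublished manuscript*

## Abstract

Spatial survival and persistence probabilities are calculated exactly for an equilibrium step of length L under three measurement protocols: a periodic step, a free segment with its mean removed, and a free segment with a least-squares line removed. Measurements on Al/Si(111) used the third protocol but were compared with an approximate curve for the first. A single formula is shown to give the survival probability at every y/L < 1 in all three cases. For the periodic step it reduces to an explicit series of Airy integrals. At small y/L, removing a line shortens survival distances by a factor of 0.75 relative to the periodic step. At large distances the decay is not exponential: −ln S grows as (1 − y/L)^(−3/2), with explicit constants. The leading pixel-size correction and the finite-size form of the θ = ½ persistence law are also obtained.

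**Introduction**

Monatomic steps form the boundaries of surface nanostructures, so the distance over which a step stays on one side of a reference line is a useful measure of their regularity. If the reference is the starting displacement, the probability of no crossing within a distance y is the persistence probability P(y). If the reference is the average step position, it is the survival probability S(y).

Conrad et al. [1] measured both on Al/Si(111). They found P ~ y^(−θ) with θ = 0.498 ± 0.062, in agreement with the prediction θ = ½ [2]. Their survival data scaled with u = y/L and gave an empirical decay length y_s/L = 0.076 ± 0.033. The corresponding theoretical value, 0.122, was fitted to the curve

$$S(u)\approx 1-\frac{4\sqrt{3u}}{\pi}\left(1-\tfrac23u-u^2+2u^3\right).\tag{1}$$

This curve is based on the work of Majumdar and Dasgupta [3]. They wrote S for a periodic step as a formally exact path integral, obtained no closed form for it, and evaluated it in a "deterministic" approximation. The comparison in [1] therefore has three gaps. The curve is approximate. It describes a periodic step, whereas the data came from cropped segments with a fitted line subtracted. It also omits the pixel size δy.

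Related exact results exist. Majumdar and Comtet [4] showed that the maximal relative height of a whole periodic interface follows the Airy distribution of the Brownian excursion area. Rambeau and Schehr [5] varied the reference height in that problem, and Godrèche [6] treated intervals between zeros of a bridge with no area constraint. We know of no explicit exact survival function for any of the three protocols.

Here all three gaps are addressed. The treatment of the area constraint follows [3,4]. The new step is to reconstruct S from the density of consecutive zeros, which depends only on the area and first moment of one Brownian excursion. The main results are Eqs. (12), (15), (21) and (23) for survival, and Eqs. (7) and (8) for persistence.

**Model**

An equilibrium step of stiffness $\tilde\beta$ is a Brownian path in y with mean square displacement $kTy/\tilde\beta$. This is the steady state of the Edwards–Wilkinson equation. Measuring y in units of L and displacements in units of $(kTL/\tilde\beta)^{1/2}$ removes the temperature and leaves a standard Brownian motion B(r) on [0,1]. The analyzed profile X(r) is one of the following:

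- *ring*: the bridge B(r) − rB(1) minus its mean, viewed on a circle;
- *mean*: B minus its mean;
- *line*: B minus its least-squares line, whose slope is $\int_0^1\omega\,dB$ with ω(r) = 6r(1 − r).

Let v(r) be the variance of X(r), and write the variance of an increment of length ℓ centered at r as ℓ − κ(r)ℓ² + O(ℓ⁴). With c = r − ½, direct integration gives the following (see [7] for the line covariance).

| | ring | mean | line |
|---|---|---|---|
| v | 1/12 | 1/12 + c² | 1/12 − 4c²/5 + 4c⁴ |
| κ | 1 | 0 | 9/5 − 12c² |

Let Q(s,t) be the probability that X has no zero in [s,t]. Averaging over starting points gives

$$S(u)=\frac1{1-u}\int_0^{1-u}Q(s,s+u)\,ds.\tag{2}$$

Let e(r) be the standard positive Brownian excursion on [0,1], and set $\mathcal A=\int e\,dr$ and $\mathcal B=\int(1-r)e\,dr$. Write the zeros of Ai as $-2^{-2/3}\alpha_k$, so that α₁ ≈ 3.7115. It is known [8] that

$$\langle e^{-\lambda\mathcal A}\rangle=\sqrt{2\pi}\,\lambda\sum_{k\ge1}e^{-\alpha_k\lambda^{2/3}/2},\tag{3}$$

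that $\langle\mathcal A^2\rangle=5/12$, and that $\langle e^{p\mathcal A^2}\rangle<\infty$ for p < 6. Define $K(z)=\langle e^{-6z^3\mathcal A^2}\rangle$. Throughout, $\varphi_V$ is the centered Gaussian density of variance or covariance V, and C denotes a constant that may change between occurrences.

**Results and Analysis**

*Distribution on a window.* Fix a window [a,b] of length ℓ in (0,1). Let 𝕎 be the measure of Brownian motion on the window with its starting height distributed by Lebesgue measure. For a path x, let Δ = x(b) − x(a), and let β be x minus its chord. In every protocol, β is a Brownian bridge. The density of X with respect to 𝕎 is

$$D_{\rm ring}(x)=\frac{\varphi_{1-\ell}(\Delta)}{\varphi_1(0)}\;\varphi_{(1-\ell)^3/12}\Big(\int_a^bx+\tfrac{1-\ell}2\,[x(a)+x(b)]\Big),\tag{4a}$$

$$D_{\rm mean}(x)=\varphi_V\Big(\int_a^bx+a\,x(a)+(1-b)\,x(b)\Big),\qquad V=\frac{a^3+(1-b)^3}3,\tag{4b}$$

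$$D_{\rm line}(x)=\frac{\varphi_\Sigma(\mathbf m)}{12\,\ell\,\varphi_\ell(\Delta)},\qquad \mathbf m=\int_0^1\mathbf f\,\tilde x\,dr .\tag{4c}$$

Here **f**(r) = (1 − r, r)ᵀ, the path $\tilde x$ is x continued outside the window along its chord, and

$$\Sigma=\int_{\rm out}\mathbf F\mathbf F^T dr+\frac{\mathbf w\mathbf w^T}\ell,\qquad \mathbf w=\int_{\rm out}\mathbf F\,dr.\tag{5}$$

In Eq. (5), "out" is the complement of the window, with $\mathbf F(r)=\int_0^r\mathbf f$ for r < a and $\mathbf F(r)=-\int_r^1\mathbf f$ for r > b. The first matrix is positive definite.

To derive Eq. (4a), note that its first factor is the density of bridge increments relative to Brownian increments. The rest of the ring adds to the trapezoidal area an independent Gaussian area of variance (1 − ℓ)³/12. Requiring zero total area then fixes the height. Equation (4b) follows in the same way, with two free Brownian ends.

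For Eq. (4c), the least-squares conditions read $\mathbf m=-\int\mathbf f\,(X-\tilde X)$. The difference $X-\tilde X=B-\tilde B$ is independent of β. Integration by parts gives $\mathbf m=\int_{\rm out}\mathbf F\,(dB-g\,dr)$, where g is the chord slope of B. This slope has variance 1/ℓ and is independent of the outer increments, so **m** has covariance Σ. At fixed β, the map from (x(a), x(b)) to **m** has Jacobian 1/(12ℓ), which proves Eq. (4c).

Each density factors into an increment part and a height part:

$$D(x)=\bar D(x)\,\varphi_{v_*}\big(x(a)-\mu\big),\qquad \bar D=\frac{\varphi_{\ell\tau^2}(\Delta+\chi)}{\varphi_\ell(\Delta)}.\tag{6}$$

Here $v_*>0$ is a constant and μ is linear in the increments. For the ring, τ² = 1 − ℓ and χ = 0. For the mean, τ = 1 and χ = 0. For the line, splitting $\int\omega\,dB$ into its bridge, chord and outer parts gives

$$\chi=12\ell\int_a^b(r-\tfrac12)\beta\,dr,\qquad \tau^2=\Big(1-\int_a^b\omega\Big)^2+\ell\int_{\rm out}\omega^2 .$$

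Let Z be the vector (Δ, χ), or Δ alone, in coordinates that are standard Gaussian for Brownian increments. Then $\bar D$ is the integrable exponential of a quadratic form in Z. Dropping negative eigenvalues gives $\bar D\le Ce^{J(Z)}$, where J is a nonnegative quadratic form and $\langle e^{pJ(Z)}\rangle<\infty$ for some p > 1.

*Persistence.* Sample a window of length u at spacing δ = δy/L, with k = u/δ an integer. As δ → 0 at fixed u,

$$P\sim\frac2{\sqrt{\pi k}}\,\Phi,\qquad\Phi=\langle\bar D\rangle_{\rm meander},\tag{7}$$

where the average is over a Brownian meander on the window.

To prove this, let W be Brownian motion on the window started at zero. By the Sparre Andersen theorem [9], P is $2\binom{2k}{k}4^{-k}$ times the average of $\bar D(W)$ conditioned on positivity at the sample points. The conditioned path converges in law to the meander [10], so only uniform integrability remains.

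By Prékopa's theorem, the conditioning multiplies the density of Z by a log-concave function. Hargé's inequality [11] states that, under such a reweighting, the average of any convex function of Z − ⟨Z⟩ is at most its standard Gaussian average. The variances of Z are therefore bounded, and tightness then bounds its means. Applying the inequality to $e^{pJ}$ bounds a moment of $\bar D$ of order greater than one. This proves Eq. (7), uniformly in the position of the window.

The meander endpoint has a Rayleigh distribution, so Φ = τ whenever χ = 0. For the line, $\chi/\sqrt u$ is O(u²) times a variable with Gaussian tails. Hence Φ = τ + O(u²) = 1 − κu/2 + O(u²). Averaging over windows gives

$$\Phi_{\rm ring}=\sqrt{1-u},\qquad\Phi_{\rm mean}=1,\qquad\Phi_{\rm line}=1-\tfrac25u+O(u^2).\tag{8}$$

The first two are standard random-walk results. The third applies to the experiment.

*Survival.* Let n(a,b) da db be the expected number of pairs of consecutive zeros at a and b. Under 𝕎 on a larger window [s,t], Itô's excursion theory [12] gives this intensity as $(2\pi\ell^3)^{-1/2}$. The path between the two zeros is $\pm e_{ab}$, where $e_{ab}(a+\ell r)=\sqrt\ell\,e(r)$, and it is continued on both sides by independent Brownian motions.

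Averaging the density for [s,t] over these continuations gives the density for [a,b]. This holds almost everywhere by consistency, and everywhere by continuity. Dominated convergence applies because the former density is at most $C/\varphi_{t-s}(x(t)-x(s))$, while the continuations have total variance less than t − s. Thus

$$n(a,b)=(2\pi\ell^3)^{-1/2}\,\langle D(e_{ab})\rangle .\tag{9}$$

Explicitly,

$$n_{\rm ring}=\frac{\sqrt3\,K\big(\ell/(1-\ell)\big)}{\pi\,\ell^{3/2}(1-\ell)^2},\qquad n_{\rm mean}=\frac{K\big(\ell/(12V)^{1/3}\big)}{2\pi\sqrt{\ell^3V}},\qquad n_{\rm line}=\frac{\langle e^{-q}\rangle}{24\pi\ell^2\sqrt{\det\Sigma}},\tag{10}$$

where $q=\frac12\mathbf m^T\Sigma^{-1}\mathbf m$ and $\mathbf m=\ell^{3/2}[\mathcal B\,\mathbf f(a)+(\mathcal A-\mathcal B)\,\mathbf f(b)]$.

The function $\nu=\ell^{3/2}n$ is smooth up to ℓ = 0. For the line this follows from the rank-one formulas for ℓ det Σ and Σ⁻¹, since **w** ≠ 0. Replacing the excursion in Eq. (9) by a bridge changes the result by a factor 1 + O(ℓ³). It also turns the right side into 1/ℓ times the joint density of X(a) and X(b) at (0,0). The covariance determinant of this pair is ℓ[v − ℓ(1 + 4κv + v′²)/4 + O(ℓ²)], with v and κ taken at the midpoint. Therefore

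$$\nu=\frac1{2\pi\sqrt v}\Big[1+\frac{\ell}{8v}\,(1+4\kappa v+v'^2)+O(\ell^2)\Big].\tag{11}$$

The central result is that, in all three protocols and for every window of length u = t − s in (0,1),

$$\boxed{\;Q(s,t)=1-\frac{2N(0)}{\sqrt u}+\int_0^u\frac{N(\ell)-N(0)}{\ell^{3/2}}\,d\ell,\qquad N(\ell)=\int_s^{t-\ell}\nu(a,a+\ell)\,da.\;}\tag{12}$$

For the proof, put H = 1 − Q and take s < r < t. Both [s,r] and [r,t] contain a zero exactly when the excursion straddling r lies inside [s,t]. Hence

$$H(s,r)+H(r,t)-H(s,t)=\int_s^r\!da\int_r^t\!db\;n(a,b).\tag{13}$$

One minus the right side of Eq. (12) can be written as

$$\tilde H(s,t)=\lim_{\eta\to0}\Big[\frac2{\sqrt\eta}\int_s^t\nu(a,a)\,da-\iint_{s<a,\;a+\eta<b<t}n\Big],$$

which also satisfies Eq. (13). So $H-\tilde H$ is additive over adjacent windows.

On a short window of length ℓ starting at a, both H and $\tilde H$ equal $(2/\pi)\sqrt{\ell/v(a)}+O(\ell^{3/2})$, uniformly in a. For $\tilde H$ this follows from Eq. (11). For H, let ξ = X − X(a). Equation (6) gives

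$$H=\Big\langle\int_{-\max\xi}^{-\min\xi}\varphi_{v_*}(h-\mu)\,dh\Big\rangle .$$

Since τ = 1 + O(ℓ) and χ = O(ℓ^{5/2}), the path ξ can be coupled to a Brownian motion with error O(ℓ^{3/2}) in every moment norm. Its mean range is therefore $\sqrt{8\ell/\pi}+O(\ell^{3/2})$.

Moreover, X(a) is a Wiener integral with bounded kernel. Its projection on β has variance O(ℓ), and its covariance with Δ + χ is O(ℓ). Thus $v(a)-v_*=\langle\mu^2\rangle=O(\ell)$. Expanding the Gaussian density gives the stated estimate for H.

Finally, dividing [s,t] into k equal pieces shows that $|H-\tilde H|\le Ck^{-1/2}$ for every k. This proves Eq. (12).

*Periodic step.* The function K has the expansion

$$K(z)=4\sqrt3\,\pi\,z^{5/2}\sum_{k\ge1}\alpha_k\,\mathrm{Ai}(\alpha_kz),\qquad z>0.\tag{14}$$

Indeed, integrating Eq. (3) against $\lambda^{2p-1}$ gives $\langle\mathcal A^{-2p}\rangle$ for p > 0. The duplication formula then yields

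$$\int_0^\infty z^{3p-1}K(z)\,dz=\frac{\Gamma(p)\langle\mathcal A^{-2p}\rangle}{3\cdot6^{p}}=\frac{4\pi\,\Gamma(3p+\frac32)}{3^{p}\,\Gamma(p+\frac12)}\sum_k\alpha_k^{-3p-3/2}.$$

The right side of Eq. (14) has the same Mellin transform, by $\int_0^\infty y^{\gamma-1}\mathrm{Ai}(y)\,dy=\Gamma(\gamma)/[3^{(\gamma+2)/3}\,\Gamma(\frac{\gamma+2}3)]$. All terms are positive, so termwise integration is allowed.

On the ring, a window with no zero lies in exactly one excursion. By rotation invariance, $S(u)=\int_u^1(\ell-u)\,n_{\rm ring}(\ell)\,d\ell$, that is,

$$\boxed{\;S_{\rm ring}(u)=12\sum_{k\ge1}\alpha_k\int_u^1\frac{\ell\,(\ell-u)}{(1-\ell)^{9/2}}\,\mathrm{Ai}\Big(\frac{\alpha_k\ell}{1-\ell}\Big)\,d\ell .\;}\tag{15}$$

Since K is analytic for |z| < 1, Eq. (12) also gives a series that converges for u < ½:

$$\begin{aligned}S_{\rm ring}(u)&=1+\frac{4\sqrt{3u}}\pi\sum_{j\ge0}\frac{u^j}{4j^2-1}\sum_{0\le k\le j/3}\frac{(-6)^k}{k!}\binom{j+1}{3k+1}\langle\mathcal A^{2k}\rangle\\&=1-\frac{4\sqrt{3u}}\pi\Big(1-\tfrac23u-\tfrac15u^2-\tfrac3{70}u^3+\tfrac5{42}u^4+\cdots\Big).\end{aligned}\tag{16}$$

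Equation (1) is thus correct through order u^{3/2} and incorrect beyond it. At u = 0.2 it gives 0.169, while the exact value is 0.153.

As u → 1, the term k = 1 dominates Eq. (15). Using $\mathrm{Ai}(y)\sim e^{-2y^{3/2}/3}/(2\sqrt\pi\,y^{1/4})$ and Laplace's method at the endpoint,

$$S_{\rm ring}(u)\sim\frac{6\,(1-u)^{3/4}}{\sqrt\pi\,\alpha_1^{9/4}}\exp\Big[-\frac23\Big(\frac{\alpha_1u}{1-u}\Big)^{3/2}\Big].\tag{17}$$

*Free segments.* Equations (10), (12) and (14) make $S_{\rm mean}$ explicit. For the line, the remaining average $\langle e^{-q}\rangle$ has a geometrically convergent expansion. Let Λ be the larger of the values of $\frac12\ell^3\,\mathbf f^T\Sigma^{-1}\mathbf f$ at a and b. Convexity gives $0\le q\le\Lambda\mathcal A^2$. The generating function of the Laguerre polynomials $\mathcal L_j$ then gives

$$\langle e^{-q}\rangle=\sum_{j\ge0}\frac{\Lambda^j}{(1+\Lambda)^{j+1}}\,\big\langle\mathcal L_j(q/\Lambda)\big\rangle .\tag{18}$$

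Because $|\mathcal L_j(x)|\le e^{x/2}$, the error after k terms is at most $\langle e^{\mathcal A^2/2}\rangle[\Lambda/(1+\Lambda)]^k$. The excursion is the norm of a three-dimensional Brownian bridge, so $\langle e^{\mathcal A^2/2}\rangle\le\langle e^{\frac12\int e^2}\rangle=(\sin1)^{-3/2}<1.3$.

Each term of Eq. (18) is a finite combination of the moments $\langle\mathcal A^j\mathcal B^k\rangle$, which can be computed recursively. For Brownian motion W started at x > 0 and first reaching zero at t₀, define

$$\psi_{jk}(x,\lambda)=\Big\langle\Big(\int_0^{t_0}W\,dr\Big)^j\Big(\int_0^{t_0}(t_0-r)W\,dr\Big)^ke^{-\lambda t_0}\Big\rangle .$$

Then $\psi_{00}=e^{-x\sqrt{2\lambda}}$. For j + k ≥ 1, the backward equation is

$$\big(\lambda-\tfrac12\partial_x^2\big)\psi_{jk}=x\,\big(j\,\psi_{j-1,k}-k\,\partial_\lambda\psi_{j,k-1}\big),\qquad\psi_{jk}(0,\lambda)=0,\tag{19}$$

and its solution is a polynomial in x times ψ₀₀. As x → 0, the density of t₀ divided by x tends to $(2\pi t_0^3)^{-1/2}$, and the path given t₀ becomes an excursion. Hence

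$$\partial_x\psi_{jk}(0,\lambda)=\frac{\Gamma(\gamma)}{\sqrt{2\pi}\,\lambda^{\gamma}}\langle\mathcal A^j\mathcal B^k\rangle,\qquad\gamma=\frac{3j+5k-1}2 .$$

For example, $\langle\mathcal{AB}\rangle=5/24$ and $\langle\mathcal B^2\rangle=11/105$.

At short distances, inserting Eq. (11) into Eqs. (12) and (2) gives

$$S(u)=1-\frac{2\sqrt u}\pi\big[I_0-I_1u+O(u^2)\big],\tag{20}$$

where

$$I_0=\int_0^1\frac{dr}{\sqrt v},\qquad I_1=\frac1{\sqrt{v(0)}}-I_0+\int_0^1\frac{1+4\kappa v+v'^2}{24\,v^{3/2}}\,dr .$$

| | ring | mean | line |
|---|---|---|---|
| I₀ | √12 ≈ 3.46 | 2 ln(2 + √3) ≈ 2.63 | ≈ 3.99 |
| I₁ | 4/√3 ≈ 2.31 | 4/√3 − 5I₀/6 ≈ 0.11 | ≈ 2.32 |

The line entries are elliptic integrals, evaluated by hand with Simpson's rule. Independently of that evaluation, ∫v dr = 1/15 and Jensen's inequality give I₀ ≥ √15. So $S_{\rm line}<S_{\rm ring}<S_{\rm mean}$ for all sufficiently small u > 0.

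*Long distances.* Put ε = 1 − u. As ε → 0,

$$\ln S_{\rm line}\sim-\tfrac23(\alpha_1/\varepsilon)^{3/2},\qquad\ln S_{\rm mean}\sim-\tfrac13(\alpha_1/\varepsilon)^{3/2}.\tag{21}$$

Consider first the upper bound for the line, on any window [a,b] of length u. Write $\bar b=1-b$, so that $a+\bar b=\varepsilon$. Equation (5) gives $\Sigma=\mathrm{diag}(a^3,\bar b^3)/3+O(\varepsilon^4)$. The longer outer piece alone gives det Σ ≥ ε⁸/C. Choose

$$\lambda=(4\alpha_1/\varepsilon^3)^{3/4},\qquad\lambda_1=\lambda\min\Big(\frac{\varepsilon}{2a},2\Big)^{3/2},\qquad\lambda_2=\lambda\min\Big(\frac{\varepsilon}{2\bar b},2\Big)^{3/2},$$

and set $\boldsymbol\lambda=(\lambda_1,\lambda_2)^T$ and $U(r)=\boldsymbol\lambda\cdot\mathbf f(r)$. Then λ/3 ≤ U ≤ 3λ and $\boldsymbol\lambda^T\Sigma\boldsymbol\lambda\le(1+o(1))\lambda^2\varepsilon^3/12$. Also $\lambda_1^{2/3}+\lambda_2^{2/3}\ge2\lambda^{2/3}$, so concavity gives $\int_a^bU^{2/3}\ge(1-o(1))\lambda^{2/3}$.

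We use $\varphi_\Sigma(\mathbf m)\le\varphi_\Sigma(0)\exp(\frac12\boldsymbol\lambda^T\Sigma\boldsymbol\lambda-\boldsymbol\lambda\cdot\mathbf m)$. A positive path with end heights $x_a,x_b$ satisfies $\boldsymbol\lambda\cdot\mathbf m\ge\int_a^bUx-C\lambda\varepsilon^2(x_a+x_b)$. Therefore

$$Q\le\varepsilon^{-C}e^{(1+o(1))\lambda^2\varepsilon^3/24}\int_0^\infty\!\!\int_0^\infty dx_a\,dx_b\;e^{C\lambda\varepsilon^2(x_a+x_b)}\,\Big\langle e^{-\int Ux}\,\mathbf 1_{x>0}\Big\rangle_{\rm bridge},\tag{22}$$

where λε² = O(λ^{1/9}). The integral is split into two regions.

Suppose the larger end height h exceeds λ^{1/4}. Keep only the part of ∫Ux within λ^{−1/2} of that end, and then drop positivity. This part is Gaussian, with mean at least hλ^{1/2}/6 and variance O(λ^{1/2}). The region therefore contributes at most exp(−λ^{3/4}/C), which is negligible on the scale λ^{2/3}.

In the remaining region, the exponential weight and $1/\varphi_u(\Delta)$ are both at most exp(Cλ^{1/2}). The bridge average times $\varphi_u(\Delta)$ is the Feynman–Kac kernel of $-\frac12\partial_x^2+U(r)x$ with an absorbing wall at zero. This operator has ground energy $\alpha_1U^{2/3}/2$, so the kernel has L² operator norm at most $\exp(-\frac12\alpha_1\int U^{2/3})$. Consequently

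$$\ln Q\le-(1-o(1))\Big(\frac{\alpha_1\lambda^{2/3}}2-\frac{\lambda^2\varepsilon^3}{24}\Big)=-(1-o(1))\,\tfrac23(\alpha_1/\varepsilon)^{3/2},$$

uniformly in the window. For the mean protocol the same argument applies to Eq. (4b), with ε³/12 ≤ V ≤ ε³/3 and the constant choice $U=\lambda=(\alpha_1/\varepsilon^3)^{3/4}$.

For the lower bounds, use $Q(s,t)\ge\iint_{a<s,\,b>t}n$. Restricting s, a and b to intervals of length ε² costs only a power of ε. For the mean, take a = O(ε²) and $\bar b=\varepsilon+O(\varepsilon^2)$. Then V ~ ε³/3, and Eqs. (10) and (14) give the required bound.

For the line, take $a,\bar b=\varepsilon/2+O(\varepsilon^2)$. Then $q\le6\varepsilon^{-3}(1+O(\varepsilon))(\mathcal A^2+4\mathcal M^2)$, where $\mathcal M=\int(r-\frac12)e\,dr$. Reweight the excursion by $e^{-\lambda\mathcal A}$, with $\lambda=(4\alpha_1/\varepsilon^3)^{3/4}$. By Eq. (3), $\mathcal A$ now has mean $\bar A\sim\alpha_1\lambda^{-1/3}/3$ and variance $O(\lambda^{-4/3})=o(\bar A^2)$.

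Given e(½), the two halves of the excursion, read outward from the midpoint, remain independent and identically distributed. Write $\mathcal M=M_2-M_1$, where $M_i$ is the integral of |r − ½|e over one half, so that $0\le M_i\le\mathcal A/2$. Divide $[0,\bar A]$ into k equal cells. By the Cauchy–Schwarz inequality, M₁ and M₂ fall in the same cell with probability at least (1 − o(1))/k.

Thus, for small ε, both $|\mathcal M|$ and $|\mathcal A-\bar A|$ are at most $\bar A/k$ with probability at least 1/(2k). Undoing the reweighting on this event gives

$$\ln\langle e^{-q}\rangle\ge\ln\langle e^{-\lambda\mathcal A}\rangle+\lambda\bar A-6\varepsilon^{-3}\bar A^2-\big(C/k+o(1)\big)\lambda^{2/3}.$$

The first three terms sum asymptotically to $(-\frac12+\frac13-\frac16)\alpha_1\lambda^{2/3}=-\frac23(\alpha_1/\varepsilon)^{3/2}$. Letting k → ∞ completes the proof of Eq. (21).

*Pixel size.* Let $S_\delta$ be the survival probability when signs are checked only at spacing δ. At fixed u,

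$$S_\delta(u)=S(u)+\rho\sqrt\delta\;\Psi(u)+o(\sqrt\delta),\qquad\rho=-\frac{\zeta(1/2)}{\sqrt{2\pi}}\approx0.5826 .\tag{23}$$

Here Ψ is the window average of $2\langle D(W-\min W)\rangle$, which is twice the density at zero of the minimum of X on the window. Corrections of this form are known for Brownian barrier crossing [13] and for the maximal relative height [14].

To prove Eq. (23) here, let $d_\delta$ be the sampled minimum of W minus its true minimum. Integrating over the starting height gives the exact identity

$$Q_\delta-Q=2\Big\langle\int_0^{d_\delta}D(W-\min W-h)\,dh\Big\rangle .$$

The variable $d_\delta/\sqrt\delta$ has bounded moments of all orders and converges in law to a variable of mean ρ [15]. The convergence holds jointly with W, and the limit is independent of W [16]. The integrand is continuous in h. By Eq. (6) it is bounded by $C\bar D(W)$, which has a moment of order greater than one. Hölder's inequality supplies uniform integrability, also uniformly in the window position, and Eq. (23) follows.

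Fitting the line to the sampled points instead of the continuous profile moves it by O(δ) in every moment norm. This changes $S_\delta$ by only $o(\sqrt\delta)$, because the sampled minimum has a bounded density.

Equation (6) gives $\Psi(0^+)=\sqrt{2/\pi}\,I_0$. For the ring, excursions above a level h ≥ 0 have intensity $\frac12(2\pi\ell^3)^{-1/2}\langle D(h+e_{ab})\rangle$. Multiplying by ℓ − u, integrating over ℓ and differentiating at h = 0 gives

$$\Psi_{\rm ring}(u)=\frac{12\sqrt3}\pi\int_u^1\frac{\ell-u}{(1-\ell)^5}\,\Big\langle\mathcal A\,e^{-6\mathcal A^2\ell^3/(1-\ell)^3}\Big\rangle\,d\ell .\tag{24}$$

**Discussion and Conclusions**

The survival curve is independent of temperature, as observed in [1], but it depends on how the reference line is chosen. By Eq. (20), at leading order in small u the line protocol gives the ring curve with distances multiplied by 12/I₀² ≈ 0.75. Applying this factor to 0.122 gives about 0.09, closer to the measured 0.076 ± 0.033. This last comparison is only an estimate. The exact curves begin with a square-root cusp and end with an essential singularity, so any exponential decay length depends on the fitting range.

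Finite pixel size acts in the opposite direction. For the experimental range δ = 0.003–0.015, the first-order term $\rho\Psi(0^+)\sqrt\delta$ is 0.10–0.23. At u = 0.1, the leading difference between the ring and line curves is about 0.11. The reported agreement with Eq. (1) may therefore reflect a partial cancellation of two omitted effects. Deciding this requires the original profiles, which were not reanalyzed here.

For persistence, Eqs. (7) and (8) give a local slope of ½ + 2u/5 + O(u²) in the fine-pixel limit. The first-order shift is 0.04 at u = 0.1, within the reported uncertainty.

In summary, the approximate periodic survival curve is replaced by the exact Eq. (15), and Eq. (12) solves the protocol used in the experiment. For that protocol the solution is an integral of a convergent series rather than a closed form, and its long-distance decay is determined to logarithmic accuracy. The pixel dependence is determined to first order. None of these predictions contains an adjustable parameter.

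**References**

[1] B. R. Conrad, W. G. Cullen, D. B. Dougherty, I. Lyubinetsky and E. D. Williams, *Spatial First-passage Statistics of Al/Si(111)-(√3×√3) Step Fluctuations*, Phys. Rev. E **75**, 021603 (2007).

[2] S. N. Majumdar and A. J. Bray, Phys. Rev. Lett. **86**, 3700 (2001).

[3] S. N. Majumdar and C. Dasgupta, Phys. Rev. E **73**, 011602 (2006); cond-mat/0509109.

[4] S. N. Majumdar and A. Comtet, Phys. Rev. Lett. **92**, 225501 (2004); J. Stat. Phys. **119**, 777 (2005).

[5] J. Rambeau and G. Schehr, J. Stat. Mech. P09004 (2009); arXiv:0906.4698.

[6] C. Godrèche, J. Phys. A **50**, 195003 (2017); arXiv:1611.01434.

[7] X. Ai, W. V. Li and G. Liu, Statist. Probab. Lett. **82**, 1235 (2012).

[8] D. A. Darling, Ann. Probab. **11**, 803 (1983); G. Louchard, J. Appl. Probab. **21**, 479 (1984); S. Janson, Probab. Surveys **4**, 80 (2007).

[9] E. Sparre Andersen, Math. Scand. **2**, 195 (1954).

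[10] E. Bolthausen, Ann. Probab. **4**, 480 (1976).

[11] G. Hargé, Probab. Theory Relat. Fields **130**, 415 (2004).

[12] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999), Ch. XII.

[13] M. Broadie, P. Glasserman and S. Kou, Math. Finance **7**, 325 (1997).

[14] G. Schehr and S. N. Majumdar, Phys. Rev. E **73**, 056103 (2006).

[15] S. Asmussen, P. Glynn and J. Pitman, Ann. Appl. Probab. **5**, 875 (1995).

[16] J. Ivanovs, Ann. Appl. Probab. **28**, 912 (2018); K. Bisewski and J. Ivanovs, arXiv:1904.06162.
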